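\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\def\demo{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\medskip}
\def\xx{{\bf x}}
\def\TT{{\bf T}}
\def\ff{{\bf f}}
\def\fp{{\cal P}}
\def\fz{{\cal Z}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\w{{\mathfrak w}}
\def\lo{{\mathfrak l}}

\begin{document}

\begin{center}
{\bf\LARGE Polar syzygies of quadratic monomials:\\[5pt] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A set $\ff$ of monomials of degree $2$ over a field of characteristic
zero is polarizable if the syzygies of its differentials are generated
by those obtained by differentiating its polynomial relations. Bermejo,
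Gimenez and Simis characterized this property in terms of the induced
bow ties of the graph of $\ff$. We give a short, self-contained proof
of their theorem, loops included. In each multidegree the question is
one about the integer kernel of an incidence matrix, and a shortest
walk argument shows that this kernel is generated by even cycles and
induced bow ties. The proof also counts the minimal generators of the
module that obstructs polarizability, and it remains valid in every
characteristic other than $2$.
\end{abstract}

\section{Introduction}

Let $\ff=\{f_1,\ldots,f_m\}$ be a set of forms in
$R=k[x_1,\ldots,x_n]$, with $k$ a field of characteristic zero.
Differentiating a polynomial relation $F(\ff)=0$ gives the linear
relation
$$\sum_{j=1}^m\frac{\partial F}{\partial T_j}(\ff)\,df_j=0$$
among the differentials of the forms. Such relations go back to the
work of Gordan and Noether \cite{GN} on forms with vanishing Hessian.
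One calls $\ff$ {\it polarizable\/} when they generate all the
syzygies of $df_1,\ldots,df_m$.

\smallskip

Monomials of degree $2$ are the edges of a graph, in which squares are
loops. Simis \cite{jac} proved polarizability for connected bipartite
graphs, and Bermejo, Gimenez and Simis \cite[Theorem~4.14]{BGS}
settled the general case. Their answer involves {\it bow ties\/}, that
is, pairs of odd cycles connected by a path, a configuration taken
from \cite{bowtie}. The set $\ff$ is polarizable exactly when each
induced bow tie of its graph consists either of two loops joined by an
edge, or of an odd cycle with a loop at one of its vertices. Our
purpose is to prove this theorem by a simpler argument.

\smallskip

The proof in \cite{BGS} first classifies the even closed walks that do
not split, by means of cycle arrangements, molecules and their
skeletons. It then develops a notion of decomposability, treats six
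configurations of a bow tie with an extra edge, and compares sets of
generators of the two syzygy modules. We know of no other proof. The
sequel \cite{BGS2} studies more general forms by module-theoretic
methods and quotes the monomial case.

\smallskip

Here no walks are classified. In a fixed multidegree, the syzygies of
the differentials are the kernel of the incidence matrix of an induced
subgraph, and the polar ones are singled out by one inequality. To
generate the kernel, take a shortest even closed walk that is not yet
accounted for. Unless it is a cycle, it consists of two odd closed
walks that meet in one vertex and have no edges running between them
elsewhere. Induction lets us replace each half by {\it any\/} odd
closed walk based at that vertex on the same side. A breadth-first
search supplies replacements that together form an induced bow tie.
Thus an induced bow tie is constructed directly, and the chords of an
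arbitrary bow tie never have to be examined.

\smallskip

Several ingredients are known. The decomposition into alternating
closed walks in Lemma~\ref{walks} is classical (see Kotzig
\cite{Kotzig}, and Villarreal \cite{Villa} for toric ideals of
graphs). Even cycles and bow ties are the circuits of the incidence
matrix \cite[Proposition~4.2]{Villa}. Cutting a walk along a chord is
a standard device for toric ideals \cite{OH}, and reversing an odd
closed subwalk to adjust the parity of the chord is how Reyes, Tatakis
and Thoma \cite[Section~4]{RTT} exclude bridges from minimal
binomials. We use both in Lemma~\ref{shortest}. A related reduction to
even cycles, for $2$-connected graphs, appears in \cite{FKM}.
Lemma~\ref{lollipop} refines the textbook proof that a graph without
odd cycles is bipartite. Finally, the fine grading is already used in
\cite{BGS}, and Proposition~\ref{generation} is a lattice version of
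\cite[Theorem~4.10]{BGS}. What we contribute is the short route to
that proposition and from it to the theorem. Everything we use is
proved below.

\section{Setting of the problem}

From now on $\ff=\{f_1,\ldots,f_m\}$ consists of distinct monomials of
degree $2$, and ${\rm char}(k)=0$ except in
Corollary~\ref{characteristic}. Let $P$ be the kernel of the map
$k[\TT]=k[T_1,\ldots,T_m]\to R$ given by $T_j\mapsto f_j$.

\begin{Definition}\rm
The {\it differential syzygy module\/} $\fz$ is the kernel of
$$\bigoplus_{j=1}^m R\,dT_j\longrightarrow\bigoplus_{i=1}^n R\,dx_i,
\qquad dT_j\mapsto df_j.$$
The {\it polar syzygy module\/} $\fp$ is the $R$-module generated by
the elements $\sum_j\frac{\partial F}{\partial T_j}(\ff)\,dT_j$ with
$F\in P$. The set $\ff$ is {\it polarizable\/} if $\fp=\fz$.
\end{Definition}

The chain rule gives $\fp\subset\fz$. By the product rule, it is
enough to let $F$ range over a set of generators of $P$.

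\smallskip

Let $G$ be the graph with vertices $x_1,\ldots,x_n$ and edges
$f_1,\ldots,f_m$. It may have loops and need not be connected. Its
{\it incidence matrix\/} $M$ is the $n\times m$ matrix whose $j$th
column is the exponent vector of $f_j$, so that a loop contributes an
entry $2$. To a subgraph $H$ we attach the lattice
$$L(H)=\{z\in\ZZ^m \mid Mz=0,\ \mbox{and $z_j=0$ whenever $f_j$ is not
an edge of $H$}\}.$$
We write $z^+,z^-\in\NN^m$ for the positive and negative parts of $z$.
Thus $Mz^+=Mz^-$ for $z\in L(H)$. Vectors are compared entrywise.

\begin{Definition}\rm
A subgraph $K$ of $H$ is {\it induced\/} in $H$ if it contains every
edge of $H$ that joins two {\it distinct\/} vertices of $K$.
\end{Definition}

This is the convention of \cite{BGS}: one may delete loops as well as
vertices. The relation is clearly transitive.

For $b\in\NN^n$, let $G_b$ be the subgraph formed by the vertices and
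edges that divide $\xx^b$. It is induced in $G$. In the other
direction, let $\xx^{b(K)}$ be the least common multiple of the edges
of a subgraph $K$. If $K$ has no isolated vertex, the entry of $b(K)$
is $2$ at the vertices that carry a loop of $K$, is $1$ at the other
vertices of $K$, and is $0$ elsewhere. Hence, for such a $K$,
\begin{equation}\label{lcm}
K\subset G_b\iff b(K)\le b,\qquad\mbox{and}\qquad
G_{b(K)}=K\ \mbox{ if $K$ is induced in $G$.}
\end{equation}

\section{The relevant graph substructures}

Throughout this section $H$ is a subgraph of $G$. The goal is a set of
generators of $L(H)$.

\subsection{Even closed walks}

A {\it walk\/} of length $\ell\ge0$ in $H$ is a sequence of vertices
$\w=(v_0,\ldots,v_\ell)$ such that every $v_{i-1}v_i$ is an edge of
$H$. It is {\it closed\/} if $v_0=v_\ell$, and {\it even\/} or
{\it odd\/} according to the parity of $\ell$. Its {\it vector\/} is
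$$[\w]=\sum_{i=1}^{\ell}(-1)^{i-1}\,{\bf e}(v_{i-1}v_i)\in\ZZ^m,$$
where ${\bf e}(f_j)$ is the $j$th unit vector. We write
$\overline{\w}$ for the reversed walk and $\w\w'$ for a concatenation.
Directly from the definition,
\begin{equation}\label{rules}
[\w\w']=[\w]+(-1)^{\ell}[\w'],\qquad\mbox{and}\qquad
[\overline{\w}]=[\w]\ \mbox{ if $\w$ is odd.}
\end{equation}
If $\w$ is even and closed, the sum $M[\w]$ telescopes to zero, so
$[\w]\in L(H)$. Moving the starting point of such a walk changes
$[\w]$ at most by a sign.

\begin{Lemma}\label{walks}
The vectors of the even closed walks in $H$ generate $L(H)$.
\end{Lemma}

\demo Given $z\in L(H)$, take $z_j^+$ red copies and $z_j^-$ blue
copies of each edge $f_j$. Since $Mz^+=Mz^-$, each vertex meets as
many red ends of edges as blue ones (a loop has two ends). At each
vertex, match the red ends with the blue ends. Following the matching
partitions the copies into closed walks along which the colors
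alternate cyclically. These walks are even, and if each starts with a
red edge, their vectors add up to $z$. \qed

The next lemma is all that we need to know about the shape of a walk.

\begin{Lemma}\label{shortest}
Let $U$ be a subgroup of $L(H)$, and let $\w$ be shortest among the
even closed walks in $H$ whose vector is not in $U$. Then either $\w$
goes once around an even cycle or, after moving its starting point,
$\w=\w_1\w_2$ for two odd closed walks based at a vertex $c$ such
that:
\begin{enumerate}
\item[{\rm (1)}] $\w_1$ and $\w_2$ share no edge, and no vertex other
than $c${\rm ;}
\item[{\rm (2)}] no edge of $H$ joins a vertex $\ne c$ of $\w_1$ to a
vertex $\ne c$ of $\w_2$.
\end{enumerate}
\end{Lemma}

\demo Write $\w=(v_0,\ldots,v_\ell)$. Closed walks of length $0$ or
$2$ have vector zero, so $\ell\ge4$. We claim that, whenever
$2\le j-i\le\ell-2$,
\begin{equation}\label{noshortcut}
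v_i\ne v_j\ \mbox{ if $j-i$ is even},\qquad
v_iv_j\ \mbox{ is not an edge of $H$ if $j-i$ is odd}.
\end{equation}
Otherwise there is a walk $\mathfrak s$ from $v_i$ to $v_j$ of length
$0$ or $1$, with the parity of $j-i$. Write
$\w=\mathfrak p\mathfrak q\mathfrak r$ with
$\mathfrak q=(v_i,\ldots,v_j)$. Both
$\mathfrak p\mathfrak s\mathfrak r$ and
$\mathfrak q\overline{\mathfrak s}$ are even closed walks shorter than
$\w$, so their vectors lie in $U$. But (\ref{rules}) gives
$$[\w]=[\mathfrak p\mathfrak s\mathfrak r]
+(-1)^i[\mathfrak q\overline{\mathfrak s}],$$
a contradiction. This proves the claim, which holds equally for any
other even closed walk of length $\ell$ with vector $\pm[\w]$.

If $v_0,\ldots,v_{\ell-1}$ are distinct, $\w$ goes once around an even
cycle. If not, we may assume that $v_0=v_t=c$ with $0<t<\ell$. By
(\ref{noshortcut}), $t$ is odd, and $c$ occurs no third time among
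$v_0,\ldots,v_{\ell-1}$, since two of three positions would have the
same parity. Put $\w_1=(v_0,\ldots,v_t)$ and
$\w_2=(v_t,\ldots,v_\ell)$.

Suppose that $v_i$ and $v_j$ are equal or adjacent, with
$0<i<t<j<\ell$. The walk $\overline{\w_1}\,\w_2$ has the same length
and vector as $\w$, and it has $v_i$ in position $t-i$. As $i$ and
$t-i$ have opposite parities, one of these two walks violates
(\ref{noshortcut}). This proves (2) and the assertion on vertices in
(1). A common edge could now only be a loop at $c$. Since $c$ occurs
only at the ends of $\w_1$ and $\w_2$, each of them would consist of
that loop alone, contrary to $\ell\ge4$. \qed

\subsection{Lollipops and bow ties}

A loop counts as a cycle of length $1$, and a path may consist of a
single vertex.

\begin{Definition}\rm
(1) A {\it lollipop rooted at $c$\/} is the union of an odd cycle and
a path that starts at $c$ and meets the cycle exactly in its last
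vertex. Its {\it walk\/} is the odd closed walk that goes from $c$
along the path, around the cycle and back to $c$.

(2) A {\it bow tie\/} $B$ is the union of two lollipops that share
their root, but no other vertex and no edge. Their two paths form the
{\it connecting path\/} of $B$. If $\lo_1,\lo_2$ are their walks, we
put $z_B=[\lo_1\lo_2]$.

(3) A bow tie is {\it path-degenerate\/} if its connecting path is a
single vertex, {\it monedge\/} if that path is a single edge, and
{\it looped\/} if at least one of its cycles is a loop.
\end{Definition}

These are the bow ties of \cite[Definition~3.6]{BGS}. The vector $z_B$
has entries $\pm1$ on the two cycles and $\pm2$ on the connecting
path, and $B$ determines it up to sign. For an even cycle $C$, we let
$z_C$ be the vector of a walk that goes once around $C$.

\begin{Lemma}\label{lollipop}
If $H$ is connected and contains an odd closed walk, then every vertex
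$c$ of $H$ is the root of a lollipop induced in $H$.
\end{Lemma}

\demo Call the distance from $c$ to a vertex its {\it level}. The ends
of an edge lie on equal or consecutive levels, and the first case must
occur because there is an odd closed walk. Choose an edge $uv$,
possibly a loop, with both ends on the same level $d$, where $d$ is as
small as possible. Choose shortest paths $(u_0,\ldots,u_d)$ and
$(v_0,\ldots,v_d)$ from $c$ to $u$ and $v$ whose common initial
segment is as long as possible, and let this segment end on level $h$.

For $i>h$ we have $u_i\ne v_i$, and for $h<i<d$ neither $u_iv_{i+1}$
nor $v_iu_{i+1}$ is an edge of $H$. Otherwise one path could be
rerouted to agree with the other up to level $i$. So the two paths and
$uv$ form a lollipop, with a cycle of length $2(d-h)+1$, that contains
every edge of $H$ joining two of its vertices on consecutive levels.
An edge joining two distinct vertices of the lollipop on the same
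level is some $u_iv_i$, and then $i=d$ by the choice of $d$. Hence the
lollipop is induced. \qed

\subsection{Generators of the lattice}

We now put the three lemmas together.

\begin{Proposition}\label{generation}
The lattice $L(H)$ is generated by the vectors $z_K$, where $K$ ranges
over the even cycles of $H$ and the bow ties induced in $H$.
\end{Proposition}

\demo We use induction on the number of edges of $H$. Let $U$ be the
subgroup generated by these vectors, and suppose that $U\ne L(H)$. By
Lemma~\ref{walks} there is an even closed walk $\w$ with
$[\w]\notin U$. Take a shortest one. It does not go once around an
even cycle, so we may write $\w=\w_1\w_2$ as in Lemma~\ref{shortest}.

Let $H_i$ consist of the vertices and edges of $\w_i$, together with
all edges of $H$ that join two distinct vertices of $\w_i$. Then $H_i$
is connected and induced in $H$. By Lemma~\ref{shortest}\,(1), $H_1$
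and $H_2$ share only the vertex $c$ and have no common edge. In
particular each has fewer edges than $H$, so $L(H_i)\subset U$ by
induction.

By Lemma~\ref{lollipop}, $H_i$ has an induced lollipop rooted at $c$,
with walk $\lo_i$, say. The two lollipops form a bow tie $B$, which is
induced in $H$ by Lemma~\ref{shortest}\,(2). By (\ref{rules}),
$$[\w]=[\w_1]-[\w_2]=[\w_1\lo_1]+[\lo_1\lo_2]+[\lo_2\w_2].$$
The three terms on the right lie in $L(H_1)$, $\ZZ z_B$ and $L(H_2)$,
respectively. Therefore $[\w]\in U$, a contradiction. \qed

\section{From combinatorics to polar syzygies}

It remains to express $\fz$ and $\fp$ through the lattices $L(G_b)$
and to test the generators just found.

\subsection{Syzygies in a fixed multidegree}

Give $R$ its $\ZZ^n$-grading, and set $\deg dT_j=\deg f_j$ and
$\deg dx_i=\deg x_i$. The elements of degree $b\in\NN^n$ in
$\bigoplus_jR\,dT_j$ are written uniquely as
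$$\omega_b(z)=\sum_{f_j\mid\xx^b}z_j\,\frac{\xx^b}{f_j}\,dT_j,$$
with $z\in k^m$ supported on the edges of $G_b$.

\begin{Lemma}\label{degreewise}
The modules $\fz$ and $\fp$ are $\ZZ^n$-graded, and for every
$b\in\NN^n$:
\begin{enumerate}
\item[{\rm (1)}] $\fz_b$ is spanned over $k$ by the $\omega_b(z)$ with
$z\in L(G_b)${\rm ;}
\item[{\rm (2)}] $\fp_b$ is spanned over $k$ by the $\omega_b(z)$ with
$z\in L(G_b)$ and $Mz^+\le b$.
\end{enumerate}
\end{Lemma}

\demo (1) The map $dT_j\mapsto df_j$ is homogeneous, and it sends
$\omega_b(z)$ to
$$\xx^b\sum_jz_j\frac{df_j}{f_j}=\xx^b\sum_i(Mz)_i\frac{dx_i}{x_i}.$$
This vanishes exactly when $Mz=0$. In characteristic zero, the
solutions of a homogeneous linear system with integer coefficients are
spanned by the integer solutions.

(2) The map $k[\TT]\to R$ sends $\TT^u$ to $\xx^{Mu}$, so $P$ is
spanned by the binomials $\TT^u-\TT^v$ with $Mu=Mv$. Removing common
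factors, we see that $P$ is generated by the binomials
$\TT^{z^+}-\TT^{z^-}$ with $z\in L(G)$. For such a $z$, put
$a=Mz^+=Mz^-$. Then $z\in L(G_a)$, and the $T_j$-derivative of the
binomial, evaluated at $\ff$, is $z_j\xx^a/f_j$. So $\fp$ is generated
by the homogeneous elements $\omega_a(z)$, and $\fp_b$ is spanned by
their multiples $\xx^{b-a}\omega_a(z)=\omega_b(z)$ with $a\le b$. \qed

\subsection{Characterization of polarizability}

An even cycle $C$ satisfies $Mz_C^+=b(C)$. For bow ties the
corresponding computation produces the two exceptional types. Call a
bow tie {\it admissible\/} if it is a monedge bow tie whose two cycles
are loops, or a path-degenerate looped bow tie.

\begin{Lemma}\label{onebowtie}
Let $B$ be a bow tie. Then $L(B)=\ZZ z_B$, and $Mz_B^+\le b(B)$ if and
only if $B$ is admissible.
\end{Lemma}

\demo Let $z\in L(B)$. Subtracting a multiple of $z_B$, we may assume
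that $z$ vanishes on a chosen edge of one of the cycles. Without that
edge, $B$ is an odd cycle with trees attached. The equations $Mz=0$
force $z$ to vanish on the trees, starting from their leaves. They
then force $z$ to alternate in sign around the odd cycle, so $z=0$.

The vector $Mz_B^+=\frac12M(z_B^++z_B^-)$ has entry $2$ at the
vertices of the connecting path and entry $1$ at the other vertices of
$B$. Hence $Mz_B^+\le b(B)$ if and only if every vertex of the
connecting path carries a loop of $B$. Loops of $B$ can only sit at
the ends of that path. So the condition says that the path is one
vertex with a loop, or one edge with a loop at each end. \qed

\begin{Theorem}[Bermejo--Gimenez--Simis]\label{main}
A set $\ff$ of monomials of degree $2$ is polarizable if and only if
each induced bow tie of its graph $G$ is either
\begin{enumerate}
\item[{\rm (1)}] a monedge bow tie whose two cycles are loops, or
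\item[{\rm (2)}] a path-degenerate looped bow tie.
\end{enumerate}
In particular, a set of squarefree monomials of degree $2$ is
polarizable if and only if $G$ has no induced bow tie.
\end{Theorem}

\demo Assume that every induced bow tie is admissible, and fix
$b\in\NN^n$. By Lemma~\ref{degreewise}\,(1) and
Proposition~\ref{generation}, $\fz_b$ is spanned by the
$\omega_b(z_K)$, where $K\subset G_b$ is an even cycle or a bow tie
induced in $G_b$, hence in $G$. In both cases $Mz_K^+\le b(K)\le b$,
by Lemma~\ref{onebowtie} and (\ref{lcm}). So $\omega_b(z_K)\in\fp_b$
by Lemma~\ref{degreewise}\,(2), and $\fz=\fp$.

Conversely, let $B$ be an induced bow tie that is not admissible, and
put $b=b(B)$. Then $G_b=B$ by (\ref{lcm}). By Lemma~\ref{onebowtie},
any nonzero $z\in L(G_b)$ is $tz_B$ for an integer $t\ne0$, and
$Mz^+=|t|\,Mz_B^+\not\le b$. Lemma~\ref{degreewise} now gives
$\fp_b=0$, whereas $0\ne\omega_b(z_B)\in\fz_b$.

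The last assertion follows because every admissible bow tie has a
loop. \qed

\begin{Example}\rm
Take $\ff=\{x_1^2,\,x_1x_2,\,x_2^2,\,x_2x_3,\,x_3^2\}$, as in
\cite[Example~4.2]{BGS}, and $b=(2,1,2)$. The graph $G_b$ is the bow
tie $B$ obtained by deleting the middle loop, and
$z_B=(1,-2,0,2,-1)$. Since $Mz_B^+=(2,2,2)\not\le b$, the syzygy
$$\omega_b(z_B)=x_2x_3^2\,dT_1-2x_1x_3^2\,dT_2+2x_1^2x_3\,dT_4
-x_1^2x_2\,dT_5$$
is not polar, although its product with $x_2$ is.
\end{Example}

\section{Applications}

\subsection{Counting the obstructions}

For an even cycle or a bow tie $K$, put $\zeta_K=\omega_{b(K)}(z_K)$.
The first assertion below recovers \cite[Theorem~4.10]{BGS}, and the
second is a quantitative form of Theorem~\ref{main}.

\begin{Corollary}
The module $\fz$ is generated by the $\zeta_K$, where $K$ ranges over
the even cycles and induced bow ties of $G$. The minimal number of
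generators of $\fz/\fp$ is the number of induced bow ties that are not
admissible.
\end{Corollary}

\demo If $K\subset G_b$, then $\omega_b(z_K)=\xx^{b-b(K)}\zeta_K$. So
the first assertion follows from Lemma~\ref{degreewise} and
Proposition~\ref{generation}. Even cycles and admissible bow ties have
$\zeta_K\in\fp$, so the remaining $\zeta_B$ generate $\fz/\fp$. Their
degrees $b(B)$ are distinct by (\ref{lcm}), and $\fp_{b(B)}=0$ by the
proof of Theorem~\ref{main}. If $b\le b(B)$ and $b\ne b(B)$, then
$G_b$ is a subgraph of $B$ that misses an edge, so $L(G_b)=0$ by
Lemma~\ref{onebowtie}, and $\fz_b=0$. Hence $\fp+(\xx)\fz$ vanishes in
each degree $b(B)$, and the $\zeta_B$ are linearly independent modulo
this submodule. \qed

\subsection{Positive characteristic}

Since Proposition~\ref{generation} holds over $\ZZ$, the hypothesis on
the field can be weakened.

\begin{Corollary}\label{characteristic}
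Theorem~{\rm\ref{main}} holds over every field of characteristic
different from $2$.
\end{Corollary}

\demo The characteristic entered only in
Lemma~\ref{degreewise}\,(1), where we needed $L(H)$ to span the kernel
over $k$ of the incidence matrix of $H=G_b$. The left kernel of that
matrix is defined by the equations $y_u+y_v=0$, one for each edge
$uv$. When $2\ne0$ in $k$, its dimension is the number of components
of $H$ with no odd cycle. So the matrix has the same rank over $k$ as
over $\mathbb Q$. As $L(H)$ is a direct summand of $\ZZ^m$, its image
in $k^m$ spans a space of dimension ${\rm rank}\,L(H)$, which is
therefore the whole kernel. \qed

\end{document}
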